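\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage{hyperref,url}
\usepackage{amssymb,latexsym}
\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SU}{SU}
\def\dbar{\bar\partial}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\IP}[1]{\langle #1\rangle}

\title[K\"ahler T-duals for the Hull-Strominger system]{K\"ahler T-duals of solutions of the Hull-Strominger system on torus bundles over K3 surfaces}
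\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the torus invariant solutions of the Hull-Strominger system on Goldstein-Prokushkin threefolds, with the Hermite-Yang-Mills ansatz, and all their T-duals. After adding a trivial summand to the gauge bundle, the flux quantized solutions found by Garcia-Fernandez become dual to solutions on $K3\times T^2$, and we list the torus bundles which occur in their duality class. In the opposite direction, we construct an $E_8\times E_8$ solution on a simply connected threefold which cannot be brought to a K\"ahler manifold by any sequence of T-dualities and deformations through smooth invariant solutions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact complex threefold $X$ with holomorphic volume form $\Omega$, a hermitian vector bundle $\mathbb W$ over $X$, and a real constant $\alpha$. We study the Hull-Strominger system \cite{Hull,Strom} in the form
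\begin{equation}\label{eq:HS}
\begin{split}
F_A^{0,2}=R_\nabla^{0,2}=0,\qquad F_A\wedge\omega^2=R_\nabla\wedge\omega^2&=0,\\
d(\|\Omega\|_\omega\,\omega^2)&=0,\\
dd^c\omega-\frac{\alpha}{4}(\tr R_\nabla\wedge R_\nabla-\tr F_A\wedge F_A)&=0.
\end{split}
\end{equation}
The unknowns are a hermitian form $\omega$ and unitary connections $A$ on $\mathbb W$ and $\nabla$ on $T^{1,0}X$. With this Hermite-Yang-Mills ansatz for $\nabla$, the equations are preserved by the heterotic T-duality of Baraglia and Hekmati \cite{BarHek,GF3}.

The basic non-K\"ahler examples are the $T^2$-bundles $X_\kappa$ over a K3 surface $S$, with Chern classes $\kappa=(\kappa_1,\kappa_2)$, studied by Goldstein and Prokushkin \cite{GoPro} and by Fu and Yau \cite{FuYau}. Garcia-Fernandez \cite{GF} solved \eqref{eq:HS} on these threefolds with connections pulled back from $S$. His main theorem states that a solution on $X_\kappa$ with fibres of size $t$ is T-dual to one on $X_{-t\kappa}$ with fibres of size $t^{-1}$. The solutions were later extended to K3 orbifolds \cite{FGV,FGM} and the duality to the $G_2$ system \cite{CGT}; see also \cite{Cusenza} for T-duality of backgrounds with closed torsion. The dual pairs in \cite{GF} may have different fundamental groups, but their Betti numbers agree. That paper closes by asking for examples where the Chern classes of the gauge bundle affect the topology of the dual, and suggests that the Goldstein-Prokushkin ansatz leaves no room for them.

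Physicists expect much more. Wilson lines along the fibres should allow one to trade the torus fibration for an abelian instanton \cite{EvMi,MaSp,Andriot,Israel}. Melnikov and Minasian \cite[Section 4.3]{MeMi} observed that T-duality alone does not always remove the fibration, and pointed to motion in the moduli space as a further possibility. The closest work to ours is by Isra\"el, Melnikov, Minasian and Proto \cite{IMMP}. They construct such dualities in the worldsheet theory, also for non-trivial fundamental group, and give evidence for the following general proposal: every flux background with eight supercharges has a locus in its moduli space which is T-dual to a background on $K3\times T^2$.

This paper has three goals. The first is to solve the T-duality problem for these threefolds without an ansatz. Theorem \ref{th:class} describes all torus invariant solutions, and Theorem \ref{th:Tdual} gives a necessary and sufficient condition for such a solution to have a T-dual on a given bundle, with a formula for the dual. The main theorem of \cite{GF} is the case of a square fibre and vanishing Wilson lines.

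The second goal is to find which topologies occur in a duality class, under flux quantization. Theorem \ref{th:crit} gives an exact arithmetic criterion when the connection has a large enough stabilizer. For the quantized solutions of \cite{GF}, enlarged by a trivial bundle to rank $15$, the answer is very simple (Theorem \ref{th:range}): $X_{\kappa'}$ occurs if and only if $\kappa'_1,\kappa'_2$ lie in the lattice spanned by $\kappa$ and the fibre integrals of the string class. In particular the K\"ahler manifold $S\times T^2$ always occurs. If $X_\kappa$ is simply connected, every abelian group with at most two generators is the fundamental group of some dual. This answers the question in \cite{GF}.

The third goal is to decide the proposal of \cite{IMMP} for smooth invariant solutions, and here the answer is negative. In Theorem \ref{th:frozen} we construct a quantized $E_8\times E_8$ solution on a simply connected threefold such that every solution reached from it by dualities and deformations lives on a non-K\"ahler manifold with $b_1=0$. The construction rests on an explicit pair of rank $18$ lattices without roots.

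The transformation rules with Wilson lines are familiar in string theory, and our encoding of the topology by a map from the Narain lattice \cite{Narain} to $H^2(S,\ZZ)$ is taken from \cite{IMMP}. The case $\kappa'=0$ of Theorem \ref{th:range} is a mathematical counterpart of the dualities found there. Throughout, solutions are torus invariant and $S$ is smooth.

\section{Invariant solutions on Goldstein-Prokushkin threefolds}\label{sec:inv}

Let $S$ be a K3 surface with holomorphic volume form $\Omega_S$ and intersection form $Q$, and let $T=\RR^2/\ZZ^2$. A \emph{Goldstein-Prokushkin threefold} is a principal $T$-bundle $p\colon X\to S$, holomorphic for some invariant complex structure on $T$, whose Chern classes $\kappa=(\kappa_1,\kappa_2)$ have type $(1,1)$. We write $X=X_\kappa$. It is non-K\"ahler unless $\kappa=0$ (see \cite{GoPro}), and the homotopy sequence gives
\begin{equation}\label{eq:pi1}
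\pi_1(X_\kappa)=\ZZ^2/\kappa(H_2(S,\ZZ)).
\end{equation}
If $Z$ generates the holomorphic action and $\sigma$ is a $(1,0)$-form with $\sigma(Z)=1$, then $\Omega=\Omega_S\wedge\sigma$. We omit pull-backs and regard pairs as column vectors.

Let $G$ be a compact simply connected Lie group and $K=\SU(3)\times G$. Let $P_0\to S$ be the fibre product of a $G$-bundle $P_G$ with the bundle of special unitary frames of $\mathbb V=T^{1,0}S\oplus\CC$. Note that $p^*\mathbb V\cong T^{1,0}X$ as smooth bundles, for every $\kappa$. The torus acts on $P=p^*P_0$, with generators $\partial_1,\partial_2$. We fix a non-degenerate invariant symmetric form $\IP{\cdot,\cdot}$ on $\mathfrak k$. An \emph{invariant solution} is a $T$-invariant hermitian form $\omega$ and a $T$-invariant connection $\theta=\nabla\times A$ on $P$ such that
\begin{equation}\label{eq:HSP}
F_\theta^{0,2}=0,\quad F_\theta\wedge\omega^2=0,\quad d(\|\Omega\|_\omega\omega^2)=0,\quad dd^c\omega=\IP{F_\theta\wedge F_\theta},
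\end{equation}
where $dd^c=2i\partial\dbar$. For $G=\SU(r)$ and $\IP{\cdot,\cdot}=\frac\alpha4(\tr_{\mathfrak{su}(3)}-\tr_{\mathfrak{su}(r)})$ this is \eqref{eq:HS}. A complex gauge transformation makes $\nabla$ unitary for $\omega$, as in \cite[Theorem 2.5]{GF}.

Any invariant pair $(\omega,\theta)$ can be written as
\begin{equation}\label{eq:form}
\omega=\omega_B+\frac{it}{2}\sigma\wedge\bar\sigma,\qquad \theta=\theta_0+a^T\upsilon .
\end{equation}
Here $\omega_B$ is a hermitian form and $t$ a positive function on $S$. The form $\sigma=\upsilon_1+\varsigma\upsilon_2$, with $\varsigma\in\CC\setminus\RR$, comes from the connection $\upsilon$ on $X$ whose horizontal spaces are orthogonal to the fibres, and $[d\upsilon]=\kappa$. The \emph{Wilson lines} $a_i=\theta(\partial_i)$ are sections of $\ad P_0$, and $\theta_0$ is a connection on $P_0$, with curvature $F_0$. We write the metric on the fibres as $t|\sigma|^2=\upsilon^Tg\upsilon$. The positive matrix $g$ and an orientation of $T$ determine $t$ and $\varsigma$.

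\begin{lemma}\label{lem:parallel}
For an invariant solution, $a_1$ and $a_2$ are $\theta_0$-parallel and commute. Consequently, $F_\theta=F_0+a^Td\upsilon$ is basic.
\end{lemma}

\begin{proof}
Invariance gives $\iota_{\partial_i}F_\theta=-d_\theta a_i$. As $F_\theta$ has type $(1,1)$, the form $\iota_{\bar Z}F_\theta$ has type $(1,0)$, so $\theta(\bar Z)$ is a holomorphic section of $\ad P\otimes\CC$. On a compact hermitian manifold, the holomorphic sections of a bundle with vanishing mean curvature are parallel \cite[Theorem III.1.9]{Kob}. Taking real and imaginary parts, $0=d_\theta a_i=d_{\theta_0}a_i+\sum_j[a_j,a_i]\upsilon_j$, and the statement follows.
\end{proof}

For the Goldstein-Prokushkin metrics, compare \cite[Proposition 17]{FuYau}. We now show that these are the only metrics which occur.

\begin{theorem}\label{th:class}
The pair \eqref{eq:form} is a solution of \eqref{eq:HSP} if and only if the following conditions hold.
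\begin{enumerate}
\item The matrix $g$ is constant, and $\omega_B=e^u\omega_S$ for a K\"ahler Ricci-flat metric $\omega_S$.
\item The forms $d\upsilon_i$ and $F_0$ are anti-self-dual, and $a_1,a_2$ are parallel and commute.
\item Writing $\kappa$ also for the harmonic forms $d\upsilon$, one has
\begin{equation}\label{eq:Laplace}
dd^ce^u\wedge\omega_S=\kappa^T\wedge g\kappa+\IP{F_\theta\wedge F_\theta}.
\end{equation}
\end{enumerate}
Given the remaining data, a function $u$ solving \eqref{eq:Laplace} exists if and only if the right hand side has integral zero.
\end{theorem}

\begin{proof}
Put $\chi=t\|\Omega\|_\omega\omega_B$. Then $\|\Omega\|_\omega\omega^2=\|\Omega\|_\omega\omega_B^2+i\chi\wedge\sigma\wedge\bar\sigma$, so the conformally balanced equation is equivalent to
\[
d\chi=0,\qquad \chi\wedge d\sigma=0.
\]
By the definition of $\|\Omega\|_\omega$, the form $\chi^2$ is a constant multiple of $t\,\Omega_S\wedge\bar\Omega_S$.

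Suppose that \eqref{eq:HSP} holds. By Lemma \ref{lem:parallel}, $\partial\dbar\omega$ is basic. Its component along $\sigma\wedge\bar\sigma$ is $\frac i2\partial\dbar t$. Hence $t$ is constant, and $\chi$ is K\"ahler Ricci-flat. The remaining non-basic terms are $\frac{it}2(\partial\dbar\sigma\wedge\bar\sigma+\sigma\wedge\partial\dbar\bar\sigma)$, so $\partial\sigma$ is a holomorphic two-form on $S$. It vanishes because $[d\sigma]$ has type $(1,1)$. Thus $d\sigma$ is a primitive $(1,1)$-form, and the $d\upsilon_i$ are anti-self-dual. A basic curvature form satisfies the first two equations in \eqref{eq:HSP} precisely when it is anti-self-dual on $S$. This proves (1) and (2).

Conversely, (1) and (2) imply the first three equations in \eqref{eq:HSP}, and
\begin{equation}\label{eq:dc}
d^c\omega=d^ce^u\wedge\omega_S-\upsilon^T\wedge g\kappa .
\end{equation}
The Bianchi identity is then \eqref{eq:Laplace}. This is a Poisson equation for $e^u$, and any solution becomes positive after adding a constant.
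\end{proof}

\section{T-dual solutions with Wilson lines}\label{sec:Tdual}

Let $s=(\omega,\theta)$ be an invariant solution. Its string class is represented by the closed three-form
\[
\hat H=-d^c\omega+CS(\theta),\qquad CS(\theta)=\IP{F_\theta\wedge\theta}-\tfrac16\IP{\theta,[\theta,\theta]},
\]
on $P$. Let $\mathbf g$ be the sum of $\IP{\theta,\theta}$ and the Riemannian metric of $\omega$, a possibly indefinite metric on $P$. It defines the generalized metric $V_\pm=\{V\pm\mathbf g(V)\}\subset TP\oplus T^*P$.

Let $s'$ be an invariant solution on a second threefold, with the same $P_0\to S$. Following \cite{BarHek} and \cite[Definition 3.2]{GF}, consider invariant two-forms $\Phi$ on $P\times_{P_0}P'$ such that
\begin{equation}\label{eq:dPhi}
d\Phi=\hat H-\hat H'
\end{equation}
and the \emph{pairing} $M_{ij}=-\Phi(\partial_i,\partial'_j)$ is invertible. Such a form induces the Cavalcanti-Gualtieri isomorphism \cite{CaGu}
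\[
\varphi\colon (TP\oplus T^*P)/T\to(TP'\oplus T^*P')/T.
\]
It sends $V+\eta$ to $V'+\eta'$ exactly when $V$ and $V'$ have the same projection to $P_0$ and $\eta-\eta'=\iota_{(V,V')}\Phi$. If $\varphi(V_-)=V'_-$, we obtain a map $V\mapsto V'$ characterized by
\begin{equation}\label{eq:rel}
\mathbf g(V)-\mathbf g'(V')+\iota_{(V,V')}\Phi=0.
\end{equation}
Evaluating \eqref{eq:rel} on $(V,V')$ shows that this map is an isometry.

\begin{definition}\label{def:Tdual}
The solutions $s$ and $s'$ are \emph{T-dual} if there is $\Phi$ as above such that $\varphi(V_-)=V'_-$, $\theta'(V')=\theta(V)$ for all $V$, and the induced isometry $TX/T\to TX'/T$ between $\Ker\theta$ and $\Ker\theta'$ is complex linear.
\end{definition}

The second condition says that $\varphi$ respects the lifted action of $\mathfrak k$, so that it descends to the transitive Courant algebroids of \cite{BarHek}. This is the sense in which solutions are exchanged in \cite{GF}.

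Let $\IP{a,a}$ denote the constant matrix $(\IP{a_i,a_j})$. For a constant skew-symmetric matrix $B$ we set
\begin{equation}\label{eq:E}
E=g+B+\IP{a,a},\qquad \hat\kappa=E\kappa+2\IP{a,F_0}.
\end{equation}
The two components of $\hat\kappa$ are closed anti-self-dual forms, and \eqref{eq:Laplace} becomes
\begin{equation}\label{eq:Laplace2}
dd^ce^u\wedge\omega_S=\kappa^T\wedge\hat\kappa+\IP{F_0\wedge F_0}.
\end{equation}
By Lemma \ref{lem:parallel}, the transgression formula for $\theta=\theta_0+a^T\upsilon$ reads
\[
CS(\theta)=CS(\theta_0)+\upsilon^T\wedge\big(\IP{a,a}\kappa+2\IP{a,F_0}\big)+d(\upsilon^T\wedge\vartheta),\qquad\vartheta=\IP{a,\theta_0}.
\]
Together with \eqref{eq:dc} and $d(\frac12\upsilon^T\wedge B\upsilon)=-\upsilon^T\wedge B\kappa$, this gives
\begin{equation}\label{eq:hatH}
\hat H=\hat H_0+\upsilon^T\wedge\hat\kappa+d\big(\upsilon^T\wedge\vartheta+\tfrac12\upsilon^T\wedge B\upsilon\big),
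\end{equation}
where $\hat H_0=CS(\theta_0)-d^ce^u\wedge\omega_S$ is a form on $P_0$. Thus $\hat\kappa$ records the integrals of the string class along the circles of the fibre.

\begin{theorem}\label{th:Tdual}
Let $s$ be an invariant solution on $X_\kappa$, let $\kappa'\in H^2(S,\ZZ)^{\oplus2}$, and let $M\in\operatorname{GL}(2,\RR)$. Then $s$ has a T-dual on $X_{\kappa'}$ with pairing $M$ if and only if there is a skew-symmetric matrix $B$ such that $E$ is invertible and
\begin{equation}\label{eq:kappa'}
M\kappa'=E\kappa+2\IP{a,F_0}.
\end{equation}
The T-duals are the solutions with the same $\omega_S$, $u$ and $\theta_0$, and with
\begin{equation}\label{eq:Buscher}
g'=M^TE^{-1}gE^{-T}M,\qquad a'=-M^TE^{-1}a,
\end{equation}
the orientation of the fibre being transported by $-M^{-1}E^T$.
\end{theorem}

\begin{proof}
Given two invariant solutions, any invariant two-form on $P\times_{P_0}P'$ can be written as
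\begin{equation}\label{eq:Phi}
\begin{split}
\Phi={}&-\upsilon^T\wedge M\upsilon'+\upsilon^T\wedge(\vartheta+\xi)-\upsilon'^T\wedge(\vartheta'+\xi')\\
&+\tfrac12\upsilon^T\wedge B\upsilon-\tfrac12\upsilon'^T\wedge B'\upsilon'+\beta,
\end{split}
\end{equation}
where $M$, $B$, $B'$, $\xi$, $\xi'$, $\beta$ are functions and forms on $P_0$. Since $\hat H-\hat H'$ has no terms of degree two in $\upsilon,\upsilon'$, equation \eqref{eq:dPhi} forces $M$, $B$, $B'$ to be constant. The periods of $\upsilon'$ play no role in what follows, so we replace $\upsilon'$ by $M\upsilon'$ and take $M=1$. Define $E$, $E'$, $\hat\kappa$, $\hat\kappa'$ by \eqref{eq:E}.

Put $x=\upsilon(V)$ and $x'=\upsilon'(V')$. We have
\[
\mathbf g=\mathbf g_0+2\upsilon^T\vartheta+\upsilon^T(g+\IP{a,a})\upsilon,
\]
where $\mathbf g_0$ is the metric on $P_0$ defined by $\omega_B$ and $\theta_0$. Hence the components of \eqref{eq:rel} along $\upsilon$ and $\upsilon'$ are
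\begin{equation}\label{eq:comp}
E^Tx+x'=\xi(V),\qquad E'^Tx'+x=\xi'(V).
\end{equation}
If $\xi=\xi'=0$, then \eqref{eq:hatH} shows that \eqref{eq:dPhi} is equivalent to
\begin{equation}\label{eq:top}
\kappa'=\hat\kappa,\qquad\hat\kappa'=\kappa,\qquad d\beta=\hat H_0-\hat H_0'.
\end{equation}

Suppose that $s$ and $s'$ are T-dual. The complex linear isometry $TX/T\to TX'/T$ covers the identity of $TS$. It therefore preserves the vertical and the horizontal spaces, and the two solutions induce the same complex structure and the same form $\omega_B$ on $S$. The map $V\mapsto V'$ also preserves the orthogonal complement of $\Ker\theta$, which is the tangent space to the $K$-orbits. It follows that $x'=-Dx$ for an invertible matrix $D$. By \eqref{eq:comp}, $\xi=\xi'=0$ and $D=E^T$. So $E$ is invertible, and \eqref{eq:top} gives \eqref{eq:kappa'}. The identities $x'^Tg'x'=x^Tgx$ and $\theta'(V')=\theta(V)$ give $\theta_0'=\theta_0$ and \eqref{eq:Buscher}.

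Conversely, assume \eqref{eq:kappa'} with $E$ invertible, and define $g'$, $a'$ by \eqref{eq:Buscher}. The symmetric part of $E^{-1}$ is
\[
E^{-1}(g+\IP{a,a})E^{-T}=g'+\IP{a',a'},
\]
so we may choose $B'$ such that $E'=E^{-1}$. Then
\[
\hat\kappa'=E^{-1}\hat\kappa-2E^{-1}\IP{a,F_0}=\kappa .
\]
Equation \eqref{eq:Laplace2} is symmetric in $\kappa$ and $\hat\kappa$, so by Theorem \ref{th:class} the primed data define a solution with the same $u$. Take $\Phi$ as in \eqref{eq:Phi} with $\xi=\xi'=0$ and $\beta=0$. Then \eqref{eq:top} holds. For $x'=-E^Tx$ we have \eqref{eq:comp} and $a'^Tx'=a^Tx$. The last identity gives $\theta'(V')=\theta(V)$, and also the vanishing of $2x^T\vartheta-2x'^T\vartheta'$, which is the remaining component of \eqref{eq:rel}. Finally, $x\mapsto-E^Tx$ is an orientation preserving isometry between the fibres, so it is complex linear.
\end{proof}

\begin{remark}\label{rem:GF}
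Taking $a=0$, $B=0$, $g=t\cdot1$ and $M=-1$ we recover \cite[Theorem 3.5]{GF}, up to the normalization of the periods of $\upsilon$. Whenever $a=0$, the classes $\kappa$ and $\kappa'$ span the same subspace, so the Betti numbers do not change. Non-zero Wilson lines are compatible with \cite[Proposition 17]{FuYau}, because the curvature $F_\theta$ is still basic. They bring the Chern classes of the gauge bundle into \eqref{eq:kappa'} through the term $\IP{a,F_0}$.
\end{remark}

\section{Topology change and K\"ahler duals}\label{sec:range}

We now impose the quantization conditions of string theory. Let $(\cdot,\cdot)$ be the invariant inner product for which, in each simple factor, the short coroots have square $2$. Coroots are regarded as elements of the kernel of $\exp$. From now on
\[
\IP{\cdot,\cdot}=\tfrac12(\cdot,\cdot)_{\mathfrak g}-\tfrac12(\cdot,\cdot)_{\mathfrak{su}(3)}.
\]
For $G=\SU(r)$ this means $\alpha=1/2\pi^2$, to which any $\alpha>0$ reduces by a homothety. Write $\theta_0=\nabla_0\times A_0$, and let $k=-\frac12\int_S(F_{A_0}\wedge F_{A_0})$ be the instanton number of $P_G$. Since $c_2(\mathbb V)=24$, equation \eqref{eq:Laplace2} is solvable precisely when
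\begin{equation}\label{eq:tadpole}
k-Q(\kappa_1,\hat\kappa_1)-Q(\kappa_2,\hat\kappa_2)=24 .
\end{equation}

\begin{definition}\label{def:quant}
A \emph{quantized solution} is an invariant solution whose Wilson lines take values in $\mathfrak g$, together with a choice of $B$ such that $\hat\kappa\in H^2(S,\ZZ)^{\oplus2}$.
\end{definition}

So $\nabla$ is pulled back from $S$, as in \cite{GF}. The symmetric part of $E$ is now positive definite, and hence $E$ is invertible. There are three operations on quantized solutions.
\begin{itemize}
\item[(D1)] Change the basis of $T$ by $\operatorname{GL}(2,\ZZ)$, or add an integer to $B_{12}$.
\item[(D2)] Change the lift of the action of $T$ to $P$. Given a parallel section $\lambda$ of $\ad P_G$ which commutes with $a_1,a_2$ and satisfies $\exp\lambda=1$, add the infinitesimal gauge transformation $\lambda$ to $\partial_1$. This replaces $a_1$ by $a_1+\lambda$ and $F_0$ by $F_0-\lambda\kappa_1$. Adjust $B$ so that $E_{12}$ is unchanged.
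\item[(D3)] Pass to the T-dual with $M=1$, taking $E'=E^{-1}$.
\end{itemize}
Only (D3) alters the pair $(\omega,\theta)$. Two quantized solutions are called \emph{dual} if they are related by a finite sequence of these operations.

The parallel sections of $\ad P_G$ form a compact Lie algebra. Choose a maximal abelian subalgebra $\mathfrak t$ containing $a_1,a_2$, which is unique up to automorphisms of the solution. The same $\mathfrak t$ serves after (D1), (D3), and (D2) with $\lambda\in\mathfrak t$. The kernel $\Lambda\subset\mathfrak t$ of $\exp$ is a positive definite even lattice. For $\lambda\in\Lambda$, the functional $(\lambda,\cdot)$ is the differential of a character of the centralizer of $\mathfrak t$, to which $A_0$ reduces. Therefore $c(\lambda)=(\lambda,F_{A_0})$ is an integral anti-self-dual class.

Let $\Gamma=U\oplus U\oplus\Lambda$, where the hyperbolic planes have isotropic bases $e_i,f_i$ with $(e_i,f_i)=1$. Define the \emph{charge map}
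\[
v\colon\Gamma\to H^2(S,\ZZ),\qquad v(e_i)=\kappa_i,\quad v(f_i)=\hat\kappa_i,\quad v|_\Lambda=c .
\]
By \eqref{eq:E}, the vectors
\begin{equation}\label{eq:w}
w_i=f_i-a_i-\sum_jE_{ij}e_j\in\Gamma\otimes\RR
\end{equation}
satisfy $v(w_i)=0$ and $(w_i,w_j)=-2g_{ij}$. They span a maximal negative definite subspace $\Pi$.

For $e$ isotropic and $z\perp e$, consider the Eichler transvection
\[
t(e,z)\colon w\mapsto w-(z,w)e+(e,w)z-\tfrac12(z,z)(e,w)e .
\]
Let $\cD\subset\operatorname O(\Gamma)$ be the group generated by the natural action of $\operatorname{GL}(2,\ZZ)$ on $U\oplus U$, by $t(e_1,e_2)$, by the $t(e_1,\lambda)$ with $\lambda\in\Lambda$, and by the exchange $e_i\leftrightarrow f_i$ for $i=1,2$.

\begin{lemma}\label{lem:orbit}
The operations \emph{(D1)--(D3)} preserve quantization. The charge maps of the solutions dual to $s$ are exactly the maps $v\circ\gamma$ with $\gamma\in\cD$.
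\end{lemma}

\begin{proof}
Operation (D1) composes $v$ with an element of $\operatorname{GL}(2,\ZZ)$ or with a power of $t(e_1,e_2)$. By \eqref{eq:top}, (D3) composes it with the exchange. Under (D2), $E_{11}$ increases by $(a_1,\lambda)+\frac12(\lambda,\lambda)$, $E_{21}$ increases by $(a_2,\lambda)$, and the second column of $E$ is fixed. Substituting in \eqref{eq:E}, we find that $\hat\kappa_2$ is unchanged, while
\[
\hat\kappa_1\mapsto\hat\kappa_1+c(\lambda)-\tfrac12(\lambda,\lambda)\kappa_1,\qquad c(\mu)\mapsto c(\mu)-(\mu,\lambda)\kappa_1 .
\]
This is composition with $t(e_1,\lambda)$.
\end{proof}

To compute the orbits we use three facts about even lattices $L$. We denote by $\ell(L)$ the minimal number of generators of $L^*/L$.
\begin{itemize}
\item[(L1)] \cite[Proposition 3.3]{GHS} Suppose $L=U\oplus L_1$, where $U$ has basis $e,f$ and $L_1$ contains a hyperbolic plane. The group $\mathcal E(L)$ generated by the $t(e,z)$ and $t(f,z)$, $z\in L_1$, contains all $t(e',z)$ with $e',z\in L$, $(e',e')=(e',z)=0$ and $(e',L)=\ZZ$. Two primitive vectors of $L^*$ which have the same square and are congruent modulo $L$ lie in one $\mathcal E(L)$-orbit.
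\item[(L2)] \cite[Corollary 1.13.5]{Nik} If $L$ is indefinite of rank at least $\ell(L)+3$, then $U$ is an orthogonal summand of $L$.
\item[(L3)] \cite[Corollary 1.12.3]{Nik} If $L$ has signature $(t_+,t_-)$, then it embeds primitively in an even unimodular lattice of signature $(n_+,n_-)$ whenever $n_\pm\geqslant t_\pm$, $n_+\equiv n_-\pmod 8$ and $n_++n_--\operatorname{rk}L>\ell(L)$.
\end{itemize}
The group $\cD$ acts trivially on $\Gamma^*/\Gamma$. It contains $\mathcal E(\Gamma)$, because $t(e_1,z)$ is additive in $z$, $t(e_1,f_2)$ lies in $\operatorname{GL}(2,\ZZ)$, and the exchange conjugates the $t(e_1,\cdot)$ to the $t(f_1,\cdot)$.

\begin{lemma}\label{lem:Witt}
Let $\Lambda$ be any positive definite even lattice and $\Gamma=U\oplus U\oplus\Lambda$. Let $\phi,\phi'\colon\ZZ^\rho\to\Gamma^*$ be injections with primitive image, which induce the same positive definite form and are congruent modulo $\Gamma$. If
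\begin{equation}\label{eq:rank}
\operatorname{rk}\Lambda-\ell(\Lambda)\geqslant2\rho-1,
\end{equation}
then $\phi=\gamma\phi'$ for some $\gamma\in\mathcal E(\Gamma)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_\rho$ be the standard basis. By induction, assume that $\phi$ and $\phi'$ agree on $x_1,\dots,x_j$, where $0\leqslant j<\rho$. Let $L\subset\Gamma$ be the orthogonal complement of $\phi(x_1),\dots,\phi(x_j)$. It has signature $(\operatorname{rk}\Lambda+2-j,2)$. The projection $\Gamma^*\to L^*$ is onto, with kernel generated by $\phi(x_1),\dots,\phi(x_j)$. Since $\Gamma/L\cong\ZZ^j$, we get $\ell(L)\leqslant\ell(\Lambda)+j$. By \eqref{eq:rank}, $\operatorname{rk}L\geqslant\ell(L)+5$, and applying (L2) twice we see that $L$ contains $U\oplus U$.

The projections of $\phi(x_{j+1})$ and $\phi'(x_{j+1})$ to $L^*$ are primitive and have the same square. Their difference is $\phi(x_{j+1})-\phi'(x_{j+1})$, which lies in $L$. By (L1), they are related by an element of $\mathcal E(L)$. Extended by the identity on $L^\perp$, this element lies in $\mathcal E(\Gamma)$, again by (L1). This completes the induction step.
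\end{proof}

For a quantized solution, let $N=v(\Gamma)$ and $\rho=\operatorname{rk}N$. The transpose $\phi\colon N^*\to\Gamma^*$ of $v$ is injective with primitive image, and this image is orthogonal to $\Pi$. Hence $\phi$ induces a positive definite form $q$ on $N^*$. Regarding elements of $N$ as linear forms on $N^*$,
\[
q=2\kappa_1\hat\kappa_1+2\kappa_2\hat\kappa_2+|c^T|^2,
\]
where $c^T\colon N^*\to\Lambda^*$ is the transpose of $c$.

\begin{theorem}\label{th:crit}
Let $s$ be a quantized solution satisfying \eqref{eq:rank}. Then $s$ is dual to a solution on $X_{\kappa'}$ if and only if $\kappa'\in N^{\oplus2}$ and there are $\hat\kappa'\in N^{\oplus2}$ and $c'\colon\Lambda\to N$ such that $\kappa'$, $\hat\kappa'$ and $c'(\Lambda)$ generate $N$, and
\[
c'^T\equiv c^T\pmod\Lambda,\qquad q=2\kappa'_1\hat\kappa'_1+2\kappa'_2\hat\kappa'_2+|c'^T|^2 .
\]
\end{theorem}

\begin{proof}
The conditions say that $(\kappa',\hat\kappa',c')$ defines a surjection $v'\colon\Gamma\to N$ whose transpose is congruent to $\phi$ modulo $\Gamma$ and induces $q$. They are necessary by Lemma \ref{lem:orbit}. If they hold, Lemma \ref{lem:Witt} gives $v'=v\circ\gamma$ with $\gamma\in\cD$, and Lemma \ref{lem:orbit} applies again.
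\end{proof}

\begin{remark}
Let $G=\SU(r)$, and decompose the associated bundle on $S$ into the eigenbundles $\mathbb W_j$ of $\mathfrak t$, which are irreducible, of ranks $r_j$. Then $\Lambda=\{(n_j):\sum r_jn_j=0\}$ with the form $\sum r_jn_j^2$, and $c(n)=\pm\sum n_jc_1(\mathbb W_j)$. Adding trivial summands increases $\operatorname{rk}\Lambda$, while $\ell(\Lambda)$ and $\rho$ stay bounded. So every quantized $\SU(r)$ solution satisfies \eqref{eq:rank} after adding a trivial bundle.
\end{remark}

The solutions in \cite[Theorem 2.5]{GF} are built from a stable bundle on $S$ with $c_1=0$. They have $c=0$, and this remains true after adding a trivial bundle. In this situation the criterion takes the following form.

\begin{theorem}\label{th:range}
Let $s$ be a quantized solution on $X_\kappa$ with $c=0$, so that $N$ is generated by $\kappa_1,\kappa_2,\hat\kappa_1,\hat\kappa_2$. Assume that $G=\SU(r)$ with $r\geqslant15$, or that $\Lambda$ contains the root lattice $E_7$. Then $s$ is dual to a solution on $X_{\kappa'}$ if and only if $\kappa'\in N^{\oplus2}$.

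In particular, $s$ is dual to a solution on $S\times T$. If $X_\kappa$ is simply connected, then for all $m_1,m_2\geqslant0$ it is dual to a solution on a threefold with fundamental group $\ZZ/m_1\ZZ\times\ZZ/m_2\ZZ$.
\end{theorem}

\begin{proof}
Necessity is clear from Lemma \ref{lem:orbit}. Since $\hat\kappa=E\kappa$, we have $\rho\leqslant2$, and we may assume $\rho\geqslant1$. The form $q$ is even. We claim that there are a sublattice $\Lambda_0\subset\Lambda$ with $\operatorname{rk}\Lambda_0-\ell(\Lambda_0)\geqslant3$ and an isometric embedding $(N^*,q)\to\Lambda_0$ whose image is primitive in $\Lambda_0^*$.

Grant this, and let $c'\colon\Lambda_0\to N$ be the transposed surjection. For any $\kappa'\in N^{\oplus2}$, the triple $(\kappa',0,c')$ defines a surjection $v'$ from $\Gamma_0=U\oplus U\oplus\Lambda_0$ to $N$. The transposes of $v'$ and of $v|_{\Gamma_0}$ both induce $q$ and take values in $\Gamma_0$. By Lemma \ref{lem:Witt}, $v'=v\circ\gamma$ on $\Gamma_0$ for some $\gamma\in\mathcal E(\Gamma_0)$. The transvections which generate $\mathcal E(\Gamma_0)$ extend to elements of $\cD$, so Lemma \ref{lem:orbit} gives a dual solution on $X_{\kappa'}$.

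If $\Lambda\supset E_7$, take $\Lambda_0=E_7$. By (L3), $(N^*,q)\oplus A_1$ embeds primitively in $E_8$. Then $N^*$ lies in $A_1^\perp\cong E_7$ and is primitive in $E_8/A_1=E_7^*$, as claimed.

Now let $G=\SU(r)$. We first write
\begin{equation}\label{eq:squares}
q=y_1^2+\dots+y_n^2,\qquad y_1+\dots+y_n=0,
\end{equation}
where the $y_j$ are non-zero and generate $N$. For $\rho=1$, use $\pm y$ for a generator $y$. For $\rho=2$, the reduction of binary forms gives a basis $y,z$ of $N$ with $q=d_1y^2-2byz+d_2z^2$, where $d_1,d_2$ are even and $0\leqslant2b\leqslant d_1\leqslant d_2$. Then
\[
q=(d_1-b)y^2+(d_2-b)z^2+b(y-z)^2 .
\]
The three coefficients have the same parity, and the first two are positive. If they are odd, we use the triple $-y,z,y-z$ once. The remaining squares are grouped in pairs with opposite signs. This proves \eqref{eq:squares}.

Each $y_j$ is a non-zero integral anti-self-dual class. A $(1,1)$-class of square $-2$ is effective up to sign, so it is not orthogonal to $\omega_S$. Hence $-Q(y_j,y_j)\geqslant4$. Contracting \eqref{eq:squares} with $-Q$ and using \eqref{eq:tadpole}, we obtain $2(24-k)\geqslant4n$. As $n\geqslant2$, also $k\leqslant20$.

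The hypothesis $c=0$ means that $c_1(\mathbb W_j)=0$ for all $j$. The summands of rank one are therefore trivial; let $m$ be their number. For $r_j\geqslant2$, neither $\mathbb W_j$ nor its dual has holomorphic sections, as these would be parallel. By Riemann-Roch, $2r_j-c_2(\mathbb W_j)\leqslant0$. Thus
\[
m\geqslant r-k/2\geqslant15-k/2\geqslant\max(n+1,5).
\]
The trivial summands give $\Lambda_0=A_{m-1}\subset\Lambda$, with $\operatorname{rk}\Lambda_0-\ell(\Lambda_0)=m-2\geqslant3$. The map $(y_1,\dots,y_n,0,\dots,0)$ embeds $(N^*,q)$ in $\Lambda_0$. Its transpose is onto $N$ because $m>n$. This proves the claim.

If $X_\kappa$ is simply connected, $\kappa_1,\kappa_2$ are part of a basis of $H^2(S,\ZZ)$. The last assertion follows from \eqref{eq:pi1} with $\kappa'=(m_1\kappa_1,m_2\kappa_2)$.
\end{proof}

Since $\SU(15)\subset\operatorname{Spin}(32)$, the enlarged bundle still fits in a gauge group of the heterotic string. Some enlargement is needed: if $\mathbb W$ is irreducible then $\Lambda=0$, and Remark \ref{rem:GF} applies to every dual. The simplest case of the theorem needs a single T-duality (cf. \cite[Section 1.1]{IMMP}).

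\begin{example}
Take $G=\SU(4)$, the trivial connection, $g=1$, $B=0$, and anti-self-dual classes with $Q(\kappa_1,\kappa_1)+Q(\kappa_2,\kappa_2)=-24$. Change the lifts of the two circles by $\lambda_1=2\pi i\operatorname{diag}(1,-1,0,0)$ and $\lambda_2=2\pi i\operatorname{diag}(0,0,1,-1)$. Then $a=\lambda$, $F_{A_0}=-\lambda^T\kappa$, $E=2$ and $\hat\kappa=0$. The T-dual lives on $S\times T$ and has $g'=\frac14$ and $a'=-\frac12\lambda$. Its gauge bundle is a sum of line bundles with first Chern classes $\pm\kappa_1,\pm\kappa_2$. Dualizing back, these Chern classes produce the whole topology of $X_\kappa$.
\end{example}

\section{A solution with no K\"ahler dual}\label{sec:frozen}

In this section $G=E_8\times E_8$. By a \emph{deformation} we mean a path of quantized solutions on fixed smooth bundles $X\to S$ and $P_0\to S$, continuous in the $C^\infty$ topology. The complex structures, the metrics, the connections and $B$ may all vary, and the holonomy of $A_0$ may jump. By Theorem \ref{th:range}, a solution has a K\"ahler dual as soon as $A_0$ is reducible enough and $c=0$. One could hope that such a point can always be reached by deforming and dualizing. We show that this fails. A \emph{root} of an even lattice is a vector of square $2$.

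\begin{definition}
A quantized solution is \emph{frozen} if $\Lambda$ has rank $16$, $\Ker v$ has rank $2$, and $(\Ker v)^\perp\subset\Gamma$ has no roots.
\end{definition}

For a frozen solution, $\Lambda=E_8\oplus E_8$ and $\Ker v\otimes\RR=\Pi$.

\begin{lemma}\label{lem:frozen}
Frozen solutions stay frozen under dualities and deformations. A frozen solution lives on a threefold with $b_1=0$.
\end{lemma}

\begin{proof}
Invariance under dualities follows from Lemma \ref{lem:orbit}. As $\Ker v$ is negative definite, it meets the isotropic plane spanned by $e_1,e_2$ only in $0$. So $\kappa_1,\kappa_2$ are linearly independent, and $b_1=0$ by \eqref{eq:pi1}.

Let $s_\tau$, $\tau\in[0,1]$, be a deformation with $s_0$ frozen. Let $J$ be the set of $\tau$ for which the centralizer of $a_1(\tau),a_2(\tau)$ in $\mathfrak g$ is a Cartan subalgebra. It is open, since $16$ is the least possible dimension of this centralizer. For $\tau=0$, a root of $\Lambda$ orthogonal to $a_1$ and $a_2$ would be orthogonal to the vectors \eqref{eq:w}, and hence to $\Ker v$. There is no such root, so $0\in J$. Let $J_0$ be the component of $0$ in $J$.

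For $\tau\in J_0$, the holonomy group of $A_0(\tau)$ is connected and fixes the $a_i(\tau)$. It therefore lies in the maximal torus which they determine, and $\mathfrak t(\tau)$ is their centralizer. This varies continuously, so we can identify $\Lambda(\tau)$ with $\Lambda$ along $J_0$. The charge map $v(\tau)$ is then continuous with values in $H^2(S,\ZZ)$, hence constant. Thus $s_\tau$ is frozen and $\Pi(\tau)=\Ker v\otimes\RR$ is constant. By \eqref{eq:w}, the elements $a_i(\tau)\in\Lambda\otimes\RR$ are constant too. So the values of $(a_1(\tau),a_2(\tau))$ at a point of $P_G$ stay in a single $G$-orbit for $\tau\in J_0$. This orbit is compact, so the closure of $J_0$ lies in $J$, and $J_0=[0,1]$.
\end{proof}

The difficulty in producing a frozen solution is that \eqref{eq:tadpole} forces $v$ to be small, while two lattices of rank $18$ must be free of roots. Conditions of this type are studied for M-theory fluxes on $K3\times K3$ in \cite{BBGL}. Let $II_{m,n}$ denote the indefinite even unimodular lattice of signature $(m,n)$.

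\begin{proposition}\label{prop:lattices}
There are positive definite even lattices $L$ and $N$ of rank $18$ without roots, and a group isomorphism $\psi\colon L^*\to N$ with $\tr(\psi^*\psi)=48$, such that $L$ embeds primitively in $II_{18,2}$ and $N(-1)$ embeds primitively in $II_{3,19}$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive ninth root of unity, $\cO=\ZZ[\zeta]$ and $\varpi=1-\zeta$. Write $\Tr$ and $\Nm$ for the trace and norm from $\QQ(\zeta)$ to $\QQ$. On $\QQ(\zeta)^3$ consider
\[
h(z,w)=\sum_{i=1}^3z_i\bar w_i,\qquad(z,w)=\Tr\frac{h(z,w)}{3\varpi\bar\varpi}.
\]
The different of $\QQ(\zeta)$ is $(\varpi^9)$. The totally positive element $3\varpi\bar\varpi$ generates $(\varpi^8)$, and also the different of the real subfield. So the dual of an $\cO$-lattice $R$ is $\{z:h(z,R)\subset\varpi^{-1}\cO\}$, and $R$ is even if $h(z,z)\in\cO$ for all $z\in R$. In particular $\cO^3$ is even of determinant $27$. Set
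\[
R=\cO^3+\cO\,\varpi^{-1}(1,1,1).
\]
This lattice is even, because $3/\varpi\bar\varpi\in\cO$ and the real elements of $\varpi^{-1}\cO$ lie in $\cO$. Its determinant is $3$.

We first locate the roots of $R$. By the inequality of arithmetic and geometric means, a coordinate $z_i$ contributes at least $2(\Nm(z_i)/3)^{1/3}$ to $(z,z)$. A vector of $R\setminus\cO^3$ has three non-zero coordinates in $\varpi^{-1}\cO$, so its square is at least $6\cdot9^{-1/3}>2$. A non-zero coordinate in $\cO$ contributes at least $2$. Hence
\begin{equation}\label{eq:roots}
\text{a root of $R$ has exactly one non-zero coordinate $z_i\in\cO$, and $\Nm(z_i)\leqslant3$.}
\end{equation}

Put $\eta=\zeta+\zeta^{-1}$, so that $\eta^3-3\eta+1=0$, and
\[
\beta=1+\zeta^4-\zeta^5,\qquad\delta=\zeta^3-\zeta^8,\qquad\mu=\zeta^3-\zeta^4+\zeta^5,\qquad\nu=3+\eta .
\]
Using $1+\zeta^3+\zeta^6=0$, one checks that
\[
\beta\bar\beta=3-\eta,\qquad\beta+\bar\beta=2,\qquad\delta=\beta+\mu\nu .
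\]
Thus $\Nm\beta=19$, and $\beta,\bar\beta$ generate distinct primes. Moreover $\Nm\nu=17^2$, and $\delta/\varpi$ and $1+\zeta$ are units. The vectors
\[
x=(1,\,1+\zeta,\,0),\qquad y=(-1-\bar\zeta,\,1,\,1)
\]
satisfy $h(x,x)=\nu$ and $h(y,x)=0$. Since $\varpi$ divides $2+\bar\zeta$, we have $h(R,x)\subset\cO$. So $x/\varpi$ lies in $R^*$, but not in $R$, and $R^*=R+\cO x/\varpi$. Define
\[
L=\{z\in R:h(z,y)\in\bar\beta\varpi^{-1}\cO\},\qquad N=\beta R+\cO x+\cO y .
\]
The coordinates of $y$ are units. Hence $L$ has index $19$ in $R$, and it has no roots by \eqref{eq:roots}. The $2\times2$ minors of the pair $x,y$ are $\nu$, $1$ and $1+\zeta$, all prime to $\beta$. So $x$ and $y$ span a plane in $R/\beta R=\mathbb F_{19}^3$ which contains no coordinate axis. Hence $N$ also has index $19$ in $R$ and no roots.

We have $L^*=R+\cO x/\varpi+\cO y/\beta$. Let
\[
\psi(z)=\beta z+\mu\,h(z,x)\,x .
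\]
Then $\psi(x/\varpi)=(\delta/\varpi)x$, $\psi(y/\beta)=y$, and $\psi(z)\equiv\beta z$ modulo $\cO x$ for $z\in R$. It follows that $\psi(L^*)=N$. The map $\psi$ is multiplication by $\delta$ on the line through $x$, and by $\beta$ on its orthogonal complement. So it is injective, and
\[
\tr(\psi^*\psi)=\Tr(\delta\bar\delta)+2\Tr(\beta\bar\beta)=12+2\cdot18=48 .
\]

Both lattices have determinant $3\cdot19^2$, so $\ell(N)\leqslant2$, and (L3) embeds $N(-1)$ in $II_{3,19}$. The $\cO$-module $L^*/L$ has composition factors $\cO/\beta$, $\cO/\varpi$ and $\cO/\bar\beta$, so it is $\ZZ/3\oplus(\ZZ/19)^2$ as a group. Its $19$-part contains the isotropic line $R/L$, and is therefore hyperbolic. The lattice $A_2(19)$ has the same discriminant group, with hyperbolic $19$-part because $19\equiv1\pmod3$. The two quadratic forms on $\ZZ/3$ have signatures $\pm2$ modulo $8$, while hyperbolic forms have signature $0$. Since $18\equiv2\pmod8$, Milgram's formula shows that the $3$-parts agree as well. So $L$ and $A_2(19)$ have isomorphic discriminant forms, and gluing $L$ to $A_2(-19)$ embeds it primitively in $II_{18,2}$.
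\end{proof}

\begin{theorem}\label{th:frozen}
There is a quantized solution of the Hull-Strominger system with gauge group $E_8\times E_8$, on a simply connected Goldstein-Prokushkin threefold, such that every solution obtained from it by a finite sequence of dualities and deformations lives on a non-K\"ahler threefold with $b_1=0$. In particular, none of them lives on $K3\times T^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:frozen}, it suffices to construct a frozen solution on a simply connected threefold. Take $L$, $N$ and $\psi$ from Proposition \ref{prop:lattices}.

The orthogonal complement of $N(-1)$ in $II_{3,19}$ has signature $(3,1)$. In its real span, choose a positive three-plane whose orthogonal line is irrational. The lattice vectors orthogonal to this three-plane are exactly those of $N(-1)$, and none has square $-2$. By the surjectivity of the period map, the description of the K\"ahler cone (see \cite[Chapters 7 and 8]{Huy}) and Yau's theorem, the three-plane is the space of self-dual harmonic forms of a K\"ahler Ricci-flat metric $\omega_S$ on a marked K3 surface $S$. The integral anti-self-dual classes of $S$ form the lattice $N(-1)$.

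Let $\Lambda=E_8\oplus E_8$ be the coroot lattice of $G$, and embed $L$ primitively in $\Gamma=U\oplus U\oplus\Lambda\cong II_{18,2}$. Let $x_1,x_2$ be part of a basis of $L$, and choose integers $n_{ij}$ with $n_{ij}+n_{ji}=(x_i,x_j)$. By Lemma \ref{lem:Witt}, after an isometry of $\Gamma$ we may assume that $x_i=f_i+\sum_jn_{ij}e_j$. Define $v$ as the composition of surjections
\[
\Gamma\longrightarrow L^*\overset{\psi}{\longrightarrow}N\subset H^2(S,\ZZ),
\]
and define $\kappa_i=v(e_i)$, $\hat\kappa_i=v(f_i)$ and $c=v|_\Lambda$. Since $(x_i,e_j)=\delta_{ij}$, the images of $e_1,e_2$ are part of a basis of $L^*$. So $\kappa_1,\kappa_2$ are part of a basis of $H^2(S,\ZZ)$, and $X_\kappa$ is simply connected by \eqref{eq:pi1}.

The plane $\Pi=L^\perp\otimes\RR$ is negative definite. It is therefore complementary to the positive semidefinite subspace spanned by $e_1,e_2,\Lambda$, and has a unique basis of the form \eqref{eq:w}. This defines $a_1,a_2\in\Lambda\otimes\RR$ and $E$. Let $g_{ij}=-\frac12(w_i,w_j)$, a positive definite matrix, and let $B$ be the skew part of $E$. Then $E=g+B+\frac12(a,a)$, and $v(w_i)=0$ gives $\hat\kappa=E\kappa+c(a)$.

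As $\Lambda$ is unimodular, $c$ is an element of $N\otimes\Lambda$. It is the Chern class of a principal bundle for the maximal torus of $G$, which carries an anti-self-dual connection. Let $(P_G,A_0)$ be its extension to $G$. Then $a_1,a_2$ define commuting parallel sections, and \eqref{eq:E} holds. Let $\nabla_0$ be the sum of the Levi-Civita connection of $\omega_S$ and the trivial connection. Contracting the inverse of the form on $\Gamma$ with $-v^*Q$, first along $U\oplus U\oplus\Lambda$ and then along $L\oplus L^\perp$, we get
\[
2k-2Q(\kappa_1,\hat\kappa_1)-2Q(\kappa_2,\hat\kappa_2)=\tr(\psi^*\psi)=48 .
\]
This is \eqref{eq:tadpole}. By Theorem \ref{th:class} we obtain a quantized solution with charge map $v$. It is frozen, because $\Ker v=L^\perp$ and $L$ has no roots.
\end{proof}

\begin{remark}
The conditions on $v$ in the definition of a frozen solution are invariant under all of $\operatorname O(\Gamma)$. So the conclusion is the same if one admits every isometry of the Narain lattice as a duality, as is customary in string theory.
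\end{remark}

Theorems \ref{th:range} and \ref{th:frozen} show that a K\"ahler dual exists for all quantized solutions of the type found in \cite{GF}, once a trivial summand is added, and that its existence is not a general feature of heterotic flux backgrounds. In the second example the abelian flux fixes the Wilson lines and the geometry of the fibre, at a point where the gauge connection cannot become non-abelian in any duality frame. Our argument does not cover paths through singular K3 surfaces or through solutions without torus symmetry. We do not know whether such a transition can connect this example to a K\"ahler background.

\end{document}
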